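\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\BR}{{\mathbb R}}
\newcommand{\DA}{{\mathcal A}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\ZZ}{{\mathcal Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dn}{\downarrow}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{The early exercise premium representation for American options
in general Wiener--Poisson models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove the early exercise premium formula for American
options in every model whose filtration is generated by Wiener
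processes and a Poisson random measure, and we give a necessary and
sufficient condition on the payoff for the formula to hold for all
maturities. The model may be degenerate or non-Markovian, and the
payoff may depend on the path. All convex functions of the asset
prices satisfy the condition. The main step is to show that in such a
filtration the local time of any semimartingale is singular with
respect to the Lebesgue measure. Examples show that the assumption on
the filtration cannot be dropped, and that for payoffs violating our
condition the premium is in general not determined by the exercise set
and the local behaviour of the payoff.
\end{abstract}

\section{Introduction}

The early exercise premium formula splits the price of an American
option into the European price and the expected value of a cash flow
which is paid while immediate exercise is optimal. It is useful
because the rate of this cash flow can be read off from the payoff.
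For the put on one asset the formula goes back to Kim \cite{Ki} and
Jacka \cite{J1}, and particular options on several assets were treated
in \cite{BD,DFT}. Klimsiak and Rozkosz \cite{KR1} proved it in the
nondegenerate multidimensional Black and Scholes model for payoff
functions which are convex, or smooth near the exercise set. In
\cite{KR2} they extended it to exponential L\'evy models with a
nondegenerate Gaussian part. Both proofs rest on second order Sobolev
regularity of the value function, and so on ellipticity and the Markov
property. Outside this setting there are results for special
contracts, for instance for the put in one-dimensional L\'evy models
(Lamberton and Mikou \cite{LM}) and in the Heston model (Lamberton and
Terenzi \cite{LT}). There are also derivations which presuppose some
regularity of the exercise boundary and of the value function (see,
e.g., \cite{AIK}).

In general models one has an inequality. Suppose that the discounted
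payoff $\xi$ is an It\^o process with drift $a$, and let $K$ be the
increasing process of its Snell envelope $\eta$. Then
\begin{equation}\label{eq1.1}
dK_t=\alpha_t\one_{\{\eta_t=\xi_t\}}\,a_t^-\,dt
\quad\mbox{for some process }0\le\alpha\le1;
\end{equation}
see Jacka \cite{J2}, El Karoui, Kapoudjian, Pardoux, Peng and Quenez
\cite[Section 4]{EKPPQ} and, for general semimartingales, Jacka and
Norgilas \cite{JN}. The premium formula is the assertion that one can
take $\alpha=1$. As observed in \cite{J2}, the obstruction is the
local time of $\eta-\xi$ at zero.

We show that this obstruction is absent whenever the filtration is
generated by Wiener processes and a Poisson random measure. In such a
filtration the local time of every semimartingale is singular with
respect to $dt$ (Theorem \ref{th1}). In particular, in a Brownian
filtration (\ref{eq1.1}) always holds with $\alpha=1$. From this we
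compute the absolutely continuous part of the premium, and we
characterize the c\`adl\`ag payoffs of class (D) for which there is no
other part (Theorem \ref{th2} and Corollary \ref{cor1}). The result
contains the premium formulas of \cite{KR1}. For convex payoffs such
as index, spread and max options it gives an explicit formula under
local or stochastic volatility, for a singular covariance matrix, in
pure jump L\'evy models of any dimension and for path-dependent
underlyings (Theorem \ref{th3}). In the Black and Scholes model itself
we find the absolutely continuous part of the premium for every
continuous payoff function of polynomial growth, and we decide for
which differences of convex functions the formula of \cite{KR1} is
true (Corollary \ref{cor2}).

The proof of Theorem \ref{th1} uses no partial differential equations.
We compare a semimartingale with its copy driven by a slightly
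perturbed noise. This method is due to Tsirelson \cite{T}, and the use
of hypercontractivity to separate the last zeros of the two copies
comes from Barlow, \'Emery, Knight, Song and Yor \cite{BEKSY}. The
closest earlier result known to us is that of Warren \cite{W}, who
showed by Tsirelson's method that sticky Brownian motion, whose local
time is absolutely continuous, cannot be realized in a Brownian
filtration. Theorem \ref{th1} extends this from one diffusion to all
semimartingales, and to noises with jumps.

\section{Preliminaries}\label{sec2}

We work on a filtered probability space
$(\Omega,\FF_T,(\FF_t)_{t\in[0,T]},P)$ satisfying the usual
conditions, with $T<\infty$. For processes, ``a.e.'' refers to
$dt\otimes P$. Absolute continuity and singularity of a random measure
on $(0,T]$ are understood $P$-a.s.\ and with respect to $dt$. Our
assumption on the model is the following.
\begin{enumerate}
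\item[(H)] $(\FF_t)$ is the completed filtration generated by a random
element $\zeta$ known at time $0$, an at most countable family $W$ of
processes and a random measure $N$. Under some probability equivalent
to $P$ these three objects are independent, $W$ consists of
independent Wiener processes, and $N$ is a Poisson random measure on
$(0,T]\times\Xi$ with intensity $dt\,\nu(dz)$, where $\nu$ is a
$\sigma$-finite measure on a standard Borel space $\Xi$.
\end{enumerate}
Any of $\zeta,W,N$ may be absent. We write (H$_0$) for (H) with
$\nu=0$. Under (H$_0$) every adapted c\`adl\`ag process is
predictable.

For a special semimartingale $R$ we denote by $A^R$ the predictable
finite variation part of its canonical decomposition, by $A^{R,\dn}$
the negative variation of $A^R$, and by $a^R$ the density of the
absolutely continuous part of $dA^R$. The process $a^R$ can be chosen
predictable, and the singular part of $dA^R$ is carried by a
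predictable $dt\otimes P$-null set (see \cite[I.3.13]{JS}). Recall
that a semimartingale of class (D) is special.

Let $U$ be a semimartingale. By the Tanaka--Meyer formula
\cite[Section IV.7]{P},
\begin{equation}\label{eq2.1}
U^+_t=U^+_0+\int_0^t\one_{\{U_{s-}>0\}}\,dU_s
+\sum_{0<s\le t}\big(\one_{\{U_{s-}>0\}}U_s^-
+\one_{\{U_{s-}\le0\}}U_s^+\big)+\tfrac12L_t,
\end{equation}
where the local time $L$ is continuous and increasing. For $U\ge0$
this reads
\begin{equation}\label{eq2.2}
\int_0^t\one_{\{U_{s-}=0\}}\,dU_s=J^U_t+\ell^U_t,\qquad
J^U_t=\sum_{0<s\le t}\one_{\{U_{s-}=0\}}U_s,
\end{equation}
with $\ell^U=L/2$. Applying this to $U^+$ and $U^-$ we see that
(\ref{eq2.2}) holds for every semimartingale $U$, with an absolutely
convergent sum and with
$d\ell^U=\one_{\{U_-=0\}}\,d(\ell^{U^+}-\ell^{U^-})$. In all cases
$\ell^U$ is continuous and $d\ell^U$ is carried by $\{U_-=0\}$.

If $U$ is special, then $J^U$ is a special semimartingale of finite
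variation, so it has a compensator $\tilde J^U$. We denote by $c^U$
the density of the absolutely continuous part of $d\tilde J^U$. Note
that $c^U=0$ under (H$_0$), because then $\tilde J^U=J^U$. Taking the
predictable finite variation parts in (\ref{eq2.2}) we get, for any
special semimartingales $R,S$,
\begin{equation}\label{eq2.3}
\one_{\{S_-=R_-\}}\,d(A^S-A^R)=d\tilde J^{S-R}+d\ell^{S-R}.
\end{equation}
The right-hand side is nonnegative when $S\ge R$. Hence
\begin{equation}\label{eq2.4}
\one_{\{S_-=R_-\}}\,dA^{S,\dn}\le\one_{\{S_-=R_-\}}\,dA^{R,\dn}
\quad\mbox{if }S\ge R.
\end{equation}

By a payoff we mean an adapted c\`adl\`ag process $\xi$ of class (D).
It is already discounted, and $P$ is the pricing measure. The
discounted value of the American option with maturity
$\theta\in(0,T]$ is the Snell envelope $\eta^\theta$ of $\xi$ on
$[0,\theta]$. We need the following classical facts (see
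\cite[Appendix I]{DM} and \cite[Chapter II]{EK}). The process
$\eta^\theta$ is the smallest c\`adl\`ag supermartingale dominating
$\xi$ on $[0,\theta]$. It is of class (D), and for every stopping time
$\sigma\le\theta$ and every $G\in\FF_\sigma$,
\begin{equation}\label{eq2.5}
\eta^\theta_\sigma=\esssup_{\sigma\le\tau\le\theta}
E(\xi_\tau|\FF_\sigma),\qquad
E\one_G\eta^\theta_\sigma=\sup_{\sigma\le\tau\le\theta}E\one_G\xi_\tau,
\end{equation}
where $\tau$ runs over stopping times. The predictable increasing
process $K^\theta=-A^{\eta^\theta}$ is integrable,
\begin{equation}\label{eq2.6}
\eta^\theta_t=E(\xi_\theta+K^\theta_\theta-K^\theta_t\,|\,\FF_t),
\quad t\in[0,\theta],
\end{equation}
and $dK^\theta$ is carried by the exercise set
\[
\EE^\theta=\{(t,\omega):0<t\le\theta,\ \eta^\theta_{t-}=\xi_{t-}\},
\]
which agrees a.e.\ with $\{\eta^\theta=\xi\}$. We write $k^\theta$ for
the density of the absolutely continuous part of $dK^\theta$, and we
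omit the superscript when $\theta=T$.

The condition on the payoff which turns out to be necessary and
sufficient is a probabilistic way of saying that $\xi$ has no concave
kinks.
\begin{enumerate}
\item[(B1)] For every $\theta\in(0,T]$ and every semimartingale $R$ of
class (D) on $[0,\theta]$ such that $R\ge\xi$, the measure
$\one_{\{R_-=\xi_-\}}\,dA^{R,\dn}$ is absolutely continuous.
\end{enumerate}
By (\ref{eq2.4}), it is implied by the simpler condition
\begin{enumerate}
\item[(B1$'$)] $\xi$ is a semimartingale and $dA^{\xi,\dn}$ is
absolutely continuous.
\end{enumerate}
Taking $R=\xi$ shows that for semimartingale payoffs the two
conditions are equivalent. Neither of them restricts the positive
variation of $A^\xi$.

\section{Obstacle problem in a Wiener--Poisson filtration}\label{sec3}

\subsection{Singularity of local times}

For a nonnegative semimartingale $Z$ put
\[
\ZZ(Z)=\{0\}\cup\{t\in(0,T]:Z_t\wedge Z_{t-}=0\},\qquad
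g_t(Z)=\max\big(\ZZ(Z)\cap[0,t]\big).
\]
The maximum exists because $\ZZ(Z)$ is closed. We begin with a
c\`adl\`ag version of the balayage formula of Az\'ema and Yor (see
\cite[Section VI.4]{RY}). It holds in any filtration.

\begin{lemma}\label{lem1}
Let $Z\ge0$ be a semimartingale, $g_t=g_t(Z)$ and
$\gamma_t=\sup(\ZZ(Z)\cap[0,t))$ for $t>0$. If $h$ is a bounded
predictable process with $h_0=0$, then $(h_{\gamma_t})_{t>0}$ is
predictable and for each $t$, almost surely,
\begin{equation}\label{eq3.1}
h_{g_t}Z_t=\int_0^th_{\gamma_s}\one_{\{Z_{s-}>0\}}\,dZ_s
+\int_0^th_s\,d(J^Z_s+\ell^Z_s).
\end{equation}
\end{lemma}
\begin{proof}
By the monotone class theorem and dominated convergence for stochastic
integrals, it is enough to consider $h=\one_{(\tau,T]}$ with a
stopping time $\tau$. Let $D=\inf\{s>\tau:s\in\ZZ(Z)\}$, where
$\inf\emptyset=\infty$. Then $h_{\gamma_s}=\one_{\{s>D\}}$, which is
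predictable. If $D=\tau$, then $Z_D=0$ by right-continuity. It follows
that in all cases $h_{g_t}Z_t=\one_{\{t\ge D\}}Z_t$.

Since $Z_->0$ on $(\tau,D)$, the process $J^Z+\ell^Z$ does not
increase there, and both sides of (\ref{eq3.1}) vanish for $t<D$. If
$\tau<D\le T$, then $Z_{D-}=0$ or $Z_D=0$, so $\Delta J^Z_D=Z_D$. Thus
on $\{D\le T\}$ the increment of $J^Z+\ell^Z$ over $(\tau,D]$ always
equals $Z_D$. By (\ref{eq2.2}), for $t\ge D$ the right-hand side of
(\ref{eq3.1}) is therefore $(Z_t-Z_D)+Z_D=Z_t$.
\end{proof}

\begin{theorem}\label{th1}
Assume {\rm(H)}. Then for every semimartingale $U$ the measure
$d\ell^U$ is singular. Consequently, for any special semimartingales
$R,S$,
\begin{equation}\label{eq3.2}
a^S=a^R+c^{S-R}\quad\mbox{a.e. on }\{S=R\}.
\end{equation}
Under {\rm(H$_0$)} we have $a^S=a^R$ a.e.\ on $\{S=R\}$.
\end{theorem}
\begin{proof}
By (\ref{eq2.3}) only the first assertion needs a proof.

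\emph{Step 1. Reductions.} We may assume that $U\ge0$. Formula
(\ref{eq2.2}) is not affected by an equivalent change of measure, so
we may also assume that $P$ is the measure described in (H) and that
$\Omega$ is the canonical space of $(\zeta,W,N)$. Since the left-hand
side of (\ref{eq2.2}) has finite variation,
$\one_{\{U_-=0\}}\,d[U]^c=0$. It\^o's formula then shows that
$\ell^{f(U)}=\ell^U$ for $f(x)=1-e^{-x}$. So we may take $U$ bounded.
After stopping, $U=U_0+M+A$, where $M$ is a bounded martingale and
$A=A^U$ has bounded total variation. By (\ref{eq2.2}), $\ell^U_T$ is
then integrable. Write
\[
dA=a\,dt+\one_\Lambda\,dA
\]
with a predictable null set $\Lambda$, and let $\lambda\ge0$ be the
density of the absolutely continuous part of $d\ell^U$. It vanishes
a.e.\ off $\{U_-=0\}$. We have to show that $\lambda=0$ a.e.

\emph{Step 2. A perturbed copy.} Choose Borel sets $\Xi_m\uparrow\Xi$
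with $\nu(\Xi_m)<\infty$ and numbers $\rho_m\in(0,1)$ with
$\rho_m\to1$. Let $N^{b}$ and $N^{s}$ be the restrictions of $N$ to
the marks in $\Xi_m$ and in $\Xi\setminus\Xi_m$, respectively. We pass
to $\Omega\times\Omega$ with the product measure, still denoted by
$P$, and with the usual augmentation $(\GG_t)$ of the product
filtration. Variables on $\Omega$ are regarded as functions of the
first coordinate, and a hat refers to the second one. Put
\[
W'=\rho_mW+\sqrt{1-\rho_m^2}\,\hat W,\qquad N'=N^b+\hat N^s.
\]
For a variable or process $Y=Y(\zeta,W,N)$ let $Y'=Y(\zeta,W',N')$.
The dependence on $m$ is suppressed.

The triples $(\zeta,W,N)$ and $(\zeta,W',N')$ have the same law. Both
are adapted to $(\GG_t)$, and their increments after time $t$ are
independent of $\GG_t$. Hence $M$ and $M'$ are $(\GG_t)$-martingales,
and $\ell^U$ is the same in both filtrations. Moreover,
\begin{equation}\label{eq3.3}
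\lim_{m\to\infty}E|Y-Y'|=0,\quad Y\in L^1(\FF_T).
\end{equation}
Indeed, this is clear if $Y$ is the product of a bounded function of
$(\zeta,N|_{(0,T]\times\Xi_k})$ and a bounded continuous function of
finitely many of the variables $W^i_t$. Such products span a dense
subspace of $L^1(\FF_T)$, and $Y\mapsto Y'$ is a linear isometry.

\emph{Step 3. Last zeros of the two copies.} In this step and the next
one $m$ is fixed and $\rho=\rho_m$. Let $g_t=g_t(U)$, so that
$g'_t=g_t(U')$. For $p\in[0,T]$ let
$\zeta_p=(\zeta,N^b|_{(0,p]\times\Xi})$, and let $\sigma_p$ be the
minimum of $T$ and the time of the first atom of $N^b$ after $p$. For
each rational $q\in(0,T)$ the variable $g_q$ is $\FF_q$-measurable, so
there is a measurable function $G_q$ with values in $[0,T]$ such that,
almost surely,
\[
g_q=G_q(\zeta_q,W,N^s),\qquad g'_q=G_q(\zeta_q,W',\hat N^s).
\]
Fix a value $z$ of the first argument. Let $\mu=\mu_q(z,\cdot)$ be the
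common law of $G=G_q(z,W,N^s)$ and $G'=G_q(z,W',\hat N^s)$. Nelson's
hypercontractivity theorem \cite{N} says that
$Ef(W)f(W')\le\|f(W)\|^2_{L^{1+\rho}}$ for bounded measurable $f$. We
apply it to $f(w)=P(G_q(z,w,N^s)\in B)$ with a Borel set $B$. Since
$0\le f\le1$ and $N^s$, $\hat N^s$, $(W,W')$ are independent, we
obtain
\[
P(G\in B,\ G'\in B)\le\mu(B)^{2/(1+\rho)}.
\]
The complement of the set of atoms of $\mu$ can be split into $n$
Borel sets of $\mu$-measure at most $1/n$. Therefore
\begin{equation}\label{eq3.4}
P\big(G=G',\ \mu(\{G\})=0\big)\le\inf_n n^{1-2/(1+\rho)}=0.
\end{equation}
For rational $p\in[0,T)$ define the random set
\[
\Gamma_p=\{t:\mu_q(\zeta_p,\{t\})>0
\mbox{ for some rational }q\in(0,T)\}.
\]
It is countable for each $\omega$, and it is
$\mathcal B([0,T])\otimes\GG_p$-measurable. Hence
$\Gamma_p\cap(p,T]$ is predictable. The variable $\zeta_p$ is
independent of $(W,W',N^s,\hat N^s)$, and $\zeta_q=\zeta_p$ if
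$p<q<\sigma_p$. So (\ref{eq3.4}) implies that, almost surely, for all
rational $q\in(p,\sigma_p)$,
\begin{equation}\label{eq3.5}
g_q=g'_q\quad\Longrightarrow\quad g_q\in\Gamma_p.
\end{equation}

\emph{Step 4. The minimum of the two copies.} Let $Z=U\wedge U'$ and
$\CC=\{U_-=U'_-=0\}$. We claim that
\begin{equation}\label{eq3.6}
\one_\CC\,d\ell^Z=0.
\end{equation}
Fix a rational $p$ and let
$h=\one_{(p,T]}\one_{\CC\setminus\Gamma_p}$. We have
$\ZZ(Z)=\ZZ(U)\cup\ZZ(U')$, so $g_q(Z)=g_q\vee g'_q$. Suppose that
$h_{g_q(Z)}=1$. Then $q>p$, and $g_q(Z)$ belongs to both $\ZZ(U)$ and
$\ZZ(U')$, whence $g_q=g'_q=g_q(Z)\notin\Gamma_p$. By (\ref{eq3.5})
this does not happen for rational $q<\sigma_p$.

Let $S$ be the c\`adl\`ag semimartingale on the right-hand side of
(\ref{eq3.1}). By Lemma \ref{lem1} it vanishes at rational times
before $\sigma_p$, and hence on $[0,\sigma_p)$. The same is then true
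of
\[
\int_0^{\cdot}\one_{\{Z_{s-}=0\}}\,dS_s
=\int_0^{\cdot}h_s\,dJ^Z_s+\int_0^{\cdot}h_s\,d\ell^Z_s.
\]
Both terms on the right are increasing. As $\ell^Z$ is continuous and
$\Gamma_p$ is countable, we conclude that $d\ell^Z$ does not charge
$\CC\cap(p,\sigma_p)$. The intervals $(p,\sigma_p)$ with rational $p$
cover all but finitely many points of $[0,T]$, which proves
(\ref{eq3.6}).

\emph{Step 5. The difference of the two copies.} Let
$Y=(U-U')^+=U-Z$. On $\CC$ we have $U_-=Z_-=Y_-=0$. We integrate
$\one_\CC$ with respect to $U=Z+Y$, use (\ref{eq2.2}) for each of the
three processes and compare the continuous parts. By (\ref{eq3.6})
this gives $\one_\CC\,d\ell^U=\one_\CC\,d\ell^Y$. By (\ref{eq2.1}),
\[
dY=\one_{\{U_->U'_-\}}\,d(U-U')+dQ
\]
with an increasing process $Q$. Hence
$\one_\CC\,d(J^Y+\ell^Y)=\one_\CC\,dY=\one_\CC\,dQ$, and so
\[
\one_{\{U'_{t-}=0\}}\lambda_t\,dt\le\one_\CC\,d\ell^U_t\le dQ_t.
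\]
Let $H=\sum_{i=1}^kH_i\one_{(t_{i-1},t_i]}$, where
$0=t_0<\dots<t_k=T$ and $H_i$ is $\FF_{t_{i-1}}$-measurable with
values in $[0,1]$. We integrate $HH'$ against the last inequality.
Since $M-M'$ is a bounded martingale and $Y\ge0$,
\begin{align*}
E\int_0^TH_tH'_t\one_{\{U'_{t-}=0\}}\lambda_t\,dt
&\le E\int_0^TH_tH'_t\,dY_t+E\int_0^TH_tH'_t\,|d(A-A')_t|\\
&\le\sum_{i=1}^kE|U_{t_i}-U'_{t_i}|+\int_0^TE|a_t-a'_t|\,dt\\
&\quad+2E\int_0^TH_t\one_\Lambda(t)\,|dA_t|.
\end{align*}
Now let $m\to\infty$. By (\ref{eq3.3}) and dominated convergence, the
first two terms on the right tend to zero, and
$H'\one_{\{U'_-=0\}}\to H\one_{\{U_-=0\}}$ in $dt\otimes P$-measure.
Thus
\[
E\int_0^TH_t^2\lambda_t\,dt\le2E\int_0^TH_t\one_\Lambda(t)\,|dA_t|.
\]
Every $(\FF_t)$-predictable process with values in $[0,1]$ is a limit
of processes $H$ of the above form in $L^1$ of the finite measure
$(\lambda_t\,dt+|dA_t|)\,dP$. The inequality therefore holds for
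$H=1-\one_\Lambda$, and it yields $E\int_0^T\lambda_t\,dt=0$.
\end{proof}

\begin{remark}
Let $(Y,Z,K)$ solve a reflected BSDE with coefficient $f$ in a
Brownian filtration, and let the barrier $S$ be an It\^o process. By
\cite[Section 4]{EKPPQ}, $dK$ is absolutely continuous. Theorem
\ref{th1} applied to $Y$ and $S$ gives
\[
dK_t=\one_{\{Y_t=S_t\}}\big(f(t,Y_t,Z_t)+a^S_t\big)^-\,dt.
\]
So the undetermined factor in \cite[Remark 4.3]{EKPPQ} can always be
taken equal to one.
\end{remark}

\subsection{General payoffs}

The next lemma recovers a bound on the drift of a payoff from bounds
on the premiums. It does not use (H).

\begin{lemma}\label{lem2}
Let $\xi$ be a payoff and $B$ a predictable increasing c\`adl\`ag
process with $B_0=0$. If $dK^\theta\le dB$ on $(0,\theta]$ for every
$\theta\in(0,T]$, then $\xi+B$ is a local submartingale.
\end{lemma}
\begin{proof}
Since $B$ is locally bounded, it suffices to show that $\xi+B$ stopped
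at $\tau$ is a submartingale whenever $\tau\le T$ is a stopping time
with $B_\tau$ bounded. By assumption, $\eta^\theta+B$ stopped at
$\tau$ is a submartingale on $[0,\theta]$. Let $s=t_0<\dots<t_k=t$ be
a partition with mesh $\delta$, let $G\in\FF_s$, and put
$G_i=G\cap\{\tau>t_{i-1}\}$. Since $\eta^{t_i}\ge\xi$, with equality
at time $t_i$,
\begin{align*}
E\one_{G_i}(\xi+B)_{t_{i-1}}
&\le E\one_{G_i}(\eta^{t_i}+B)_{t_i\wedge\tau}\\
&\le E\one_{G_i}(\xi+B)_{t_i\wedge\tau}
+E\one_{\{t_{i-1}<\tau<t_i\}}(\eta^{t_i}_\tau-\xi_\tau).
\end{align*}
We sum over $i$ and apply (\ref{eq2.5}) on each of the disjoint events
$\{t_{i-1}<\tau<t_i\}$. This gives
\[
E\one_G(\xi+B)_{s\wedge\tau}\le E\one_G(\xi+B)_{t\wedge\tau}
+\sup_{\tau\le\tau'\le(\tau+\delta)\wedge T}E(\xi_{\tau'}-\xi_\tau).
\]
The supremum tends to zero with $\delta$, because $\xi$ is
right-continuous and of class (D).
\end{proof}

\begin{theorem}\label{th2}
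Assume {\rm(H)} and let $\xi$ be a payoff.
\begin{enumerate}
\item[\rm(i)] For every $\theta\in(0,T]$ we have $k^\theta=0$ a.e.\
off $\EE^\theta$, and for every special semimartingale $R$,
\[
k^\theta=-\big(a^R+c^{\eta^\theta-R}\big)
=\big(a^R+c^{\eta^\theta-R}\big)^-
\quad\mbox{a.e. on }\EE^\theta\cap\{\xi=R\}.
\]
\item[\rm(ii)] The measure $dK^\theta$ is absolutely continuous for
every $\theta\in(0,T]$ if and only if $\xi$ satisfies {\rm(B1)}.
\end{enumerate}
\end{theorem}
\begin{proof}
For (i) apply (\ref{eq3.2}) to $S=\eta^\theta_{\cdot\wedge\theta}$ and
use $k^\theta\ge0$. The sufficiency of (B1) follows on taking
$R=\eta^\theta$.

To prove the necessity, suppose that all the measures $dK^\theta$ are
absolutely continuous. Let $R\ge\xi$ be a semimartingale of class (D)
on $[0,\theta_0]$. Put $F=\{R_-=\xi_-\}$, and let $\Lambda$ be a
predictable null set carrying the singular part of $dA^R$. For
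$\theta\le\theta_0$ let $\bar\eta^\theta$, $\bar K^\theta$,
$\bar\EE^\theta$ correspond to the payoff $R$. From
$\bar\eta^\theta\ge R$ and (\ref{eq2.4}) we get
$d\bar K^\theta\le dA^{R,\dn}$. We also have
$\bar\eta^\theta\ge\eta^\theta\ge\xi$, and the left limits of these
three processes coincide on $F\cap\bar\EE^\theta$. A second
application of (\ref{eq2.4}) gives
$\one_F\,d\bar K^\theta\le dK^\theta$, so $d\bar K^\theta$ does not
charge $F\cap\Lambda$. Thus
\[
d\bar K^\theta\le dB:=(1-\one_{F\cap\Lambda})\,dA^{R,\dn},
\quad\theta\le\theta_0.
\]
By Lemma \ref{lem2}, $R+B$ is a local submartingale on
$[0,\theta_0]$. Hence $A^R+B$ is increasing, that is,
$dA^{R,\dn}\le dB$. So $dA^{R,\dn}$ does not charge $F\cap\Lambda$,
which is (B1).
\end{proof}

Under (H$_0$), Theorem \ref{th1} allows us to attach a drift to a
payoff which is not a semimartingale.

\begin{definition}
Assume (H$_0$). Choose a sequence of special semimartingales $R^k$ for
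which $\bigcup_k\{\xi=R^k\}$ has the largest possible
$dt\otimes P$-measure. On this union put $\DA\xi=a^{R^k}$, where $k$
is the first index with $\xi=R^k$. Elsewhere put $\DA\xi=0$.
\end{definition}

By maximality and Theorem \ref{th1}, for every special semimartingale
$R$,
\begin{equation}\label{eq3.7}
\DA\xi=a^R\quad\mbox{a.e. on }\{\xi=R\}.
\end{equation}
In particular, up to a null set $\DA\xi$ depends only on $\xi$, and
$\DA\xi=a^\xi$ if $\xi$ is a semimartingale.

\subsection{Functions of the asset prices}\label{sec3.3}

Let $X$ be an $\BR^n$-valued process of the form
\begin{equation}\label{eq3.8}
X_t=x+\int_0^tb_s\,ds+M_t,\qquad
\langle M^{i,c},M^{j,c}\rangle_t=\int_0^tq^{ij}_s\,ds,
\end{equation}
where $M$ is a local martingale starting from zero and $M^c$ is its
continuous part. Let $\beta_t=\exp(-\int_0^tr_s\,ds)$. The
coefficients $b,q,r$ are arbitrary progressively measurable processes
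with integrable paths, and $q$ may be singular. If $X^i$ is the price
of an asset with dividend rate $d^i$, then $b^i=(r-d^i)X^i$. Other
coordinates may be, for instance, averages of past prices. We consider
\[
\xi_t=\beta_t\psi(X_t),\qquad V_t=\eta_t/\beta_t,
\]
where $\psi:\BR^n\to\BR$ is continuous and $\xi$ is assumed to be of
class (D). Let $F_t(dy,dv)\,dt$ be the part of the compensator of the
jump measure of $(X,V)$ which is absolutely continuous in time.

To express the premium through derivatives of $\psi$ we use the
following condition.
\begin{enumerate}
\item[(B2)] There are countably many open sets $G_k\subset\BR^n$ and
functions $\varphi_k\in C^2(G_k)$ such that, a.e.\ on $\EE$, we have
$X_t\in G_k$ and $\psi(X_t)=\varphi_k(X_t)$ for some $k$.
\end{enumerate}
Under (B2) we let $\nabla\psi(X_t)$ and $\nabla^2\psi(X_t)$ stand for
the derivatives of $\varphi_k$ at $X_t$, for any measurable choice of
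such a $k$. On $\EE$ we put
\begin{align*}
\Psi_t&=-r_t\psi(X_t)+b_t\cdot\nabla\psi(X_t)
+\frac12\sum_{i,j=1}^nq^{ij}_t\,\nabla^2_{ij}\psi(X_t),\\
I_t&=\int\big(v-y\cdot\nabla\psi(X_t)\big)\,F_t(dy,dv).
\end{align*}
Under (H$_0$) we have $I=0$. If $V_t=u(t,X_t)$ with a continuous
function $u$, then $v$ may be replaced by $u(t,X_t+y)-\psi(X_t)$, and
$I$ involves only the jump kernel of $X$.

\begin{theorem}\label{th3}
Assume {\rm(H)}.
\begin{enumerate}
\item[\rm(i)] Under {\rm(B2)} the integral $I$ converges absolutely
a.e.\ on $\EE$, and $k=\one_\EE\,\beta\,(\Psi+I)^-$ a.e.
\item[\rm(ii)] If $\psi$ is convex, then {\rm(B1$'$)} holds.
\item[\rm(iii)] Condition {\rm(B2)} holds if $\psi$ is the maximum of
finitely many $C^2$ functions. It also holds if $\psi$ is convex and
$X_t$ has a density for almost every $t$. In the latter case
$\nabla\psi$ and $\nabla^2\psi$ may be taken to be the gradient and
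the Alexandrov Hessian of $\psi$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Using countably many cut-off functions we reduce to proving the
assertion on $\EE\cap\{\psi(X)=\varphi(X)\}$ for a single
$\varphi\in C^2_c(\BR^n)$, with the derivatives taken from $\varphi$.
Let $R=\beta\varphi(X)$. Almost everywhere on this set
$V_{t-}=\varphi(X_{t-})$ and $X_{t-}=X_t$. It\^o's formula and the
definition of $c^{\eta-R}$ give there
\begin{align*}
a^R_t&=\beta_t\Psi_t+\beta_t\int\big(\varphi(X_t+y)-\varphi(X_t)
-y\cdot\nabla\varphi(X_t)\big)\,F_t(dy,dv),\\
c^{\eta-R}_t&=\beta_t\int\big(\varphi(X_t)+v-\varphi(X_t+y)\big)
\,F_t(dy,dv).
\end{align*}
Both integrals converge absolutely a.e., because they come from
compensators of sums of jumps with locally integrable variation.
Adding the two equalities we get $a^R+c^{\eta-R}=\beta(\Psi+I)$, and
Theorem \ref{th2}(i) applies.

(ii) Write $\psi=\sup_{i\ge1}l_i$ with affine functions $l_i$, and put
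\[
\psi_m=\frac1m\log\Big(\frac1m\sum_{i=1}^me^{ml_i}\Big).
\]
These functions are smooth and convex, $l_1-1\le\psi_m\le\psi$, and
$\psi_m\to\psi$ pointwise. A locally bounded family of convex
functions is locally equi-Lipschitz, so there is a continuous function
$\chi$ with $|\psi_m|+|\nabla\psi_m|\le\chi$ for all $m$. Let
$B_t=\int_0^t\beta_s\chi(X_s)(|b_s|+|r_s|)\,ds$. By It\^o's formula
and convexity, $\beta\psi_m(X)+B$ is the sum of a local martingale and
an increasing process. Its absolute value is at most
$\beta(1+|l_1(X)|)+|\xi|+B$. This bound does not depend on $m$, and
its running supremum is locally integrable. Along a corresponding
localizing sequence the processes $\beta\psi_m(X)+B$ are therefore
submartingales, and by dominated convergence so is $\xi+B$. Hence
$\xi$ is a semimartingale and $dA^{\xi,\dn}\le dB$.

(iii) The first assertion is clear. A convex function agrees with a
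$C^2$ function outside a set of arbitrarily small Lebesgue measure
\cite{A}. So there are $C^2$ functions $\varphi_k$ such that the sets
$\{\psi=\varphi_k\}$ cover almost all of $\BR^n$. Almost every point
of $\{\psi=\varphi_k\}$ is a density point of this set at which
$\psi$ has a second order expansion, by Alexandrov's theorem. At such
a point the expansions of $\psi$ and $\varphi_k$ coincide. It remains
to note that $X$ spends zero time in any Lebesgue null set.
\end{proof}

\section{The early exercise premium representation}\label{sec4}

\begin{corollary}\label{cor1}
Let $\xi$ be a payoff.
\begin{enumerate}
\item[\rm(i)] Under {\rm(H$_0$)}, for $0\le t\le\theta\le T$,
\begin{equation}\label{eq4.1}
\eta^\theta_t\ge E\Big(\xi_\theta+\int_t^\theta
\one_{\{\eta^\theta_s=\xi_s\}}(\DA\xi)_s^-\,ds\,\Big|\,\FF_t\Big).
\end{equation}
Equality holds for all $t,\theta$ if and only if $\xi$ satisfies
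{\rm(B1)}.
\item[\rm(ii)] Under {\rm(H)}, if $\xi$ is a semimartingale, then
{\rm(\ref{eq4.1})} holds with $a^\xi+c^{\eta^\theta-\xi}$ in place of
$\DA\xi$. Equality holds for all $t,\theta$ if and only if
$dA^{\xi,\dn}$ is absolutely continuous.
\item[\rm(iii)] In the setting of Section \ref{sec3.3} assume
{\rm(H)} and {\rm(B2)}. If $\psi$ is convex, or more generally if
{\rm(B1)} holds, then
\begin{equation}\label{eq4.2}
\beta_tV_t=E\Big(\beta_T\psi(X_T)+\int_t^T\beta_s
\one_{\{V_s=\psi(X_s)\}}(\Psi_s+I_s)^-\,ds\,\Big|\,\FF_t\Big).
\end{equation}
\end{enumerate}
\end{corollary}
\begin{proof}
In each case the integrand equals $k^\theta$ a.e., with $\theta=T$ in
(iii). This follows from (\ref{eq3.7}) with
$R=\eta^\theta_{\cdot\wedge\theta}$, from Theorem \ref{th2}(i) with
$R=\xi$, and from Theorem \ref{th3}(i), respectively. By
(\ref{eq2.6}), the difference of the two sides is the conditional
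expectation of the singular mass of $dK^\theta$ on $(t,\theta]$. Now
apply Theorem \ref{th2}(ii) and Theorem \ref{th3}(ii).
\end{proof}

We now specialize to the model of \cite{KR1}. The rates $r,d^i\ge0$
are constant, $X$ is a geometric Brownian motion in
$O=(0,\infty)^n$ with its own filtration, and
$q^{ij}_t=\Sigma_{ij}X^i_tX^j_t$ with a constant positive definite
matrix $\Sigma$. The other orthants are handled by a change of signs.
The process $X$ has a strictly positive transition density $p$ on $O$,
and its generator is
\[
L=\sum_{i=1}^n(r-d^i)x_i\partial_i
+\frac12\sum_{i,j=1}^n\Sigma_{ij}x_ix_j\partial_i\partial_j.
\]
Let $\psi\ge0$ be continuous with polynomial growth, and let $u(s,x)$
and $u^E(s,x)$ be the values of the American and the European option
with maturity $T$ when $X_s=x$. The function $u$ is continuous on
$[0,T]\times O$ (see \cite[Section 8]{EKPPQ}). By time homogeneity it
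is nonincreasing in $s$, and
$\eta^\theta_t=e^{-rt}u(T-\theta+t,X_t)$.

We call $\psi$ twice approximately differentiable at $x$ if it has a
second order Taylor expansion at $x$ along a set of density one at
$x$. The coefficients of the expansion are unique and are called the
approximate derivatives.

\begin{corollary}\label{cor2}
In the Black and Scholes model let $\psi\ge0$ be any continuous
function of polynomial growth.
\begin{enumerate}
\item[\rm(i)] The function $\psi$ is twice approximately
differentiable at almost every $x\in O$ such that $u(t,x)=\psi(x)$ for
some $t<T$. If $\Psi=L\psi-r\psi$ is computed from the approximate
derivatives, then for $(s,x)\in[0,T)\times O$,
\begin{equation}\label{eq4.3}
u(s,x)\ge u^E(s,x)+E_{s,x}\int_s^Te^{-r(t-s)}
\one_{\{u(t,X_t)=\psi(X_t)\}}\Psi^-(X_t)\,dt.
\end{equation}
Equality holds for all $(s,x)$ if and only if $e^{-rt}\psi(X_t)$
satisfies {\rm(B1)} for every starting point in $O$.
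\item[\rm(ii)] If $\psi$ is a difference of convex functions, then
equality holds in {\rm(\ref{eq4.3})} for all $(s,x)$ if and only if
the singular part of the measure
$\mu=\frac12\sum_{i,j}\Sigma_{ij}x_ix_j\partial_i\partial_j\psi$ is
nonnegative on $O$.
\end{enumerate}
\end{corollary}
\begin{proof}
(i) Since $e^{-rt}u(t,X_t)$ is a supermartingale for all initial data,
$\partial_tu+Lu-ru\le0$ in the sense of distributions on
$(0,T)\times O$. Fix a rational $t_0\in(0,T)$ and put
$w=(T-t_0)^{-1}\int_{t_0}^Tu(t,\cdot)\,dt$. Then
\[
Lw-rw\le(T-t_0)^{-1}\big(u(t_0,\cdot)-\psi\big),
\]
so $Lw$ is a Radon measure on $O$. In the coordinates
$z=\Sigma^{-1/2}\log x$ we have $L=\frac12\Delta+e\cdot\nabla$ with a
constant vector $e$. Hence the Laplacian of $\exp(e\cdot z)\,w$ is a
Radon measure. A function whose Laplacian is a Radon measure agrees
locally with a $C^2$ function outside a set of arbitrarily small
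measure. This is proved in \cite{ABC}; for $n=1$ such a function is a
difference of convex functions and \cite{A} applies. So there are
countably many $C^2$ functions $\varphi_k$ such that the sets
$\{w=\varphi_k\}$ cover almost all of $O$.

By monotonicity of $u$ in time, $w=\psi$ on $\{u(t_0,\cdot)=\psi\}$,
and these sets increase with $t_0$. At a density point of
$\{\psi=\varphi_k\}$ the function $\psi$ is twice approximately
differentiable, with the derivatives of $\varphi_k$. Letting $t_0$
vary we get the first assertion and, since $X_t$ has a density, (B2)
for every maturity. By Theorem \ref{th3}(i) and time homogeneity, the
difference of the two sides of (\ref{eq4.3}) is the expected singular
mass of $dK^{T-s}$ for $X_0=x$. The rest follows from Theorem
\ref{th2}(ii).

(ii) Let $\psi=\psi_1-\psi_2$ with convex $\psi_i$, and let
$\mu=\mu_1-\mu_2$ be the corresponding decomposition. By It\^o's
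formula for convex functions (see the proof of Theorem 2 in
\cite{KR1}),
\[
\psi_i(X_t)=\psi_i(x)+\int_0^t\nabla\psi_i(X_s)\,dX_s+C^i_t,
\]
where $C^i$ is the positive continuous additive functional with Revuz
measure $\mu_i$. That is, it is the unique one such that
\[
E_{0,x}\int_0^tf(X_s)\,dC^i_s
=\int_0^t\!\!\int_Op(s,x,y)f(y)\,\mu_i(dy)\,ds
\]
for Borel $f\ge0$. Put $C=C^1+C^2$ and $h=d\mu/d(\mu_1+\mu_2)$, and
let $G$ be a Lebesgue null Borel set carrying the singular part of
$\mu_1+\mu_2$. By uniqueness, $d(C^1-C^2)=h(X)\,dC$, and
$\one_{O\setminus G}(X)\,dC$ is absolutely continuous. Since $X$
spends zero time in $G$, the singular part of $dA^{\xi,\dn}$ equals
$e^{-rt}(\one_Gh^-)(X_t)\,dC_t$. As $p>0$, it vanishes if and only if
$\mu^-(G\cap O)=0$. Since (B1) and (B1$'$) are equivalent for
semimartingales, the assertion follows from (i).
\end{proof}

\begin{remark}
Both premium formulas of \cite{KR1} are special cases. For convex
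$\psi$ use Theorem \ref{th3} and (\ref{eq4.2}). Suppose instead that
$\psi\ge0$ is $C^2$ on an open set $G$ containing all $x$ with
$u(t,x)=\psi(x)$ for some $t<T$. Then (B2) holds. Apply (\ref{eq2.4})
to $S=\eta$ and $R=\beta\,(\chi\psi)(X)$ for countably many cut-off
functions $\chi\in C_c^\infty(G)$, $0\le\chi\le1$. This shows that
$dK$ is absolutely continuous on $(0,T)$. Since $\eta$, and hence $K$,
is continuous, (\ref{eq4.2}) follows from Theorem \ref{th3}(i). The
Sobolev regularity of $u$ and the hedging strategy, which are also
studied in \cite{KR1}, are not discussed here.
\end{remark}

We end with examples. The first two are valid in every model
(\ref{eq3.8}) satisfying (H) in which the payoff is of class (D). The
last three mark the limits of the formula.

\begin{enumerate}
\item \underline{Convex piecewise linear payoffs}

Let $\psi(x)=\max_{k\le m}(w_k\cdot x-\kappa_k)$ and
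$b^i=(r-d^i)X^i$. This includes index, spread, call on max, put on min
and multiple strike options. Formula (\ref{eq4.2}) holds, and where
the maximum is attained at the index $k$,
\[
(\Psi_t+I_t)^-=\Big(\sum_{i=1}^nw_k^id^i_tX^i_t-r_t\kappa_k
-\int(v-w_k\cdot y)\,F_t(dy,dv)\Big)^+.
\]
Under (H$_0$) the integral disappears. So the rates computed in
\cite{KR1} remain correct, for instance, in multi-asset Heston models
without the Feller condition and in the rough Bergomi model. With
jumps, neither a Gaussian part nor a transition density is needed.

\item \underline{Moving average options}

Let $X$ be the price of one asset, with a given continuous history on
$[-\delta,0]$, and let $\bar X_t=\delta^{-1}\int_{t-\delta}^tX_s\,ds$.
The pair $(X,\bar X)$ is of the form (\ref{eq3.8}), although it is not
Markov even in the Black and Scholes model. For the payoff
$(\bar X_t-X_t)^+$ formula (\ref{eq4.2}) holds with
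\[
\Psi_t=\one_{\{\bar X_t>X_t\}}
\big(\delta^{-1}(X_t-X_{t-\delta})-r_t\bar X_t+d_tX_t\big).
\]

\item \underline{Call on min options}

The function $\psi(x)=(x_1\wedge x_2-\kappa)^+$ is a difference of
convex functions, and $\mu$ has a negative singular part on
$\{x_1=x_2>\kappa\}$. By Corollary \ref{cor2}, inequality
(\ref{eq4.3}) is strict for some $(s,x)$, whatever the parameters are.
This agrees with the presence of a local time term in \cite{DFT}.

\item \underline{Assumption (H) cannot be dropped}

This example and the next one are in the spirit of the counterexample
in \cite{J2}. Let $U\ge0$ be a continuous submartingale with $U_0=0$
such that $U-\ell^U$ is a martingale. Let $f\in C^1([0,T])$ satisfy
$f(t)>f(T)>0$ for $t<T$, and put $\xi_t=-f(t)U_t$. The supermartingale
$-f(T)U$ dominates $\xi$. For $\tau=\inf\{s\ge t:U_s=0\}\wedge T$ we
have $E(\xi_\tau|\FF_t)=-f(T)E(U_\tau|\FF_t)=-f(T)U_t$. Hence
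$\eta=-f(T)U$, the exercise set before time $T$ is $\{U=0\}$, and
\begin{equation}\label{eq4.4}
dK_t=f(T)\,d\ell^U_t,\qquad
\one_\EE\,dA^{\xi,\dn}_t=f(t)\,d\ell^U_t.
\end{equation}
Let $U$ be sticky reflecting Brownian motion, that is, a nonnegative
weak solution of
$dU_t=\one_{\{U_t>0\}}\,dW_t+\one_{\{U_t=0\}}\,dt$ (see \cite{W}). It
spends positive time at zero, and $d\ell^U=\one_{\{U=0\}}\,dt$. The
payoff is an It\^o process and a smooth function of time and a
one-dimensional diffusion. Nevertheless (\ref{eq1.1}) holds with
$\alpha_t=f(T)/f(t)<1$.

\item \underline{The singular part of the premium is not local}

Take $U=|W|$ in the previous example, where $W$ is a Wiener process
generating the filtration. Then (H$_0$) holds and (B1) fails. Lower
$f$ near $T$, keeping the conditions imposed on it. This changes
neither the exercise set nor the payoff on $[0,T/2]$, but by
(\ref{eq4.4}) it changes $K$ on $[0,T/2]$. Thus, without (B1), no
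formula can give $dK_t$ in general in terms of the exercise set and
the behaviour of the payoff near time $t$, even if local time terms
are admitted.
\end{enumerate}

\end{document}
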